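\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{stw}[tw]{Proposition}
\newtheorem{ex}[tw]{Example}
\newtheorem{cl}[tw]{Claim}
\newtheorem{df}[tw]{Definition}

\title{Discrete Reifenberg theorem with sharp exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when an integral bound on the $p$-th powers of Jones' $L^q$ numbers of a $k$-dimensional packing measure implies an upper bound on the measure. In a Banach space this happens if and only if $q\ge p$ and the space has an equivalent $p$-smooth norm. The bound has the optimal order, uses one ball only and does not depend on the ambient dimension. This improves a theorem of M.~Mi\'skiewicz in $\R^n$, and shows that the power gain obtained by N.~Edelen, A.~Naber and D.~Valtorta in smooth Banach spaces for $k=1$ holds for every $k$. Packing estimates and rectifiability follow.
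\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Reifenberg-type theorems}

A set which is close to $k$-planes at all locations and scales may have infinite $k$-dimensional measure, but the measure is bounded once the errors of approximation are suitably summable. We ask which power of the errors has to be summed, in which norm they have to be measured, and how large the measure can then be.

Fix $k\ge1$, a separable real Banach space $X$ with $\dim X>k$ and a Borel measure $\mu$ on $X$. For $1\le q\le\infty$ and $1\le p<\infty$ put
\[
\beta_q(x,r)=\inf_W r^{-1-k/q}\,\|d(\cdot,W)\|_{L^q(\B_r(x),\mu)},\qquad
J_{p,q}(x,r)=\int_0^r\beta_q^p(x,s)\frac{\dd s}{s},
\]
where $W$ runs over affine $k$-planes. For $p=2$ this is the square function which originates in \cite{Jo} and governs parametrizations \cite{DT} and rectifiability \cite{AT} in $\R^n$.

The measure \emph{associated} with a collection of disjoint balls $\B_{r_j}(x_j)$ is $\mu=\sum_j\omega_kr_j^k\delta_{x_j}$. For such measures in $\R^n$ and $p=q=2$, Naber and Valtorta \cite{NV} proved that $\mu(\B_1)\le C(n)$ if
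\begin{equation}\label{eq:carleson}
r^{-k}\int_{\B_r(x)}J_{p,q}(y,r)\dd\mu(y)\le J
\end{equation}
holds on all balls in $\B_2$ with a small $J$. Mi\'skiewicz \cite[Th.~1.1]{Mi} allowed any $J$ and $2\le q<\infty$, and obtained $\mu(\B_1)\le C(n,q)\max(1,J^{q/(q+2)})$. For $q=2$, Edelen, Naber and Valtorta \cite{ENV1} showed that a weak-type bound on a single ball is enough, and they treated general measures.

Without control of the dimension, the exponent $p$ depends on the norm. We call $X$ \emph{$(p,K)$-smooth}, or just $p$-smooth, if $K\ge1$ and
\[
\tfrac12\big(\|x+y\|+\|x-y\|\big)\le1+K\|y\|^p\qquad\text{whenever }\|x\|=1 .
\]
This forces $p\le2$. Every space is $(1,1)$-smooth, Hilbert spaces are $(2,1)$-smooth, and $L^s$ is $\min(s,2)$-smooth for $s<\infty$. In \cite{ENV2}, measure bounds with $q=2$ were proved in three cases: for $p=1$ in any space, for $p=2$ in Hilbert spaces, and in $p$-smooth spaces when $k=1$ (see \cite{BM} for related results on curves). It is also shown in \cite{ENV2} that the underlying bi-Lipschitz estimate fails for $k\ge2$. The authors take this as strong evidence that, for $k\ge2$, no exponent $p>1$ is possible in the measure bounds for general smooth spaces. We prove that the full gain does hold.

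\subsection*{Basic notation}

Balls are open, $\B_r=\B_r(0)$, and $\omega_k$ is the volume of the Euclidean unit $k$-ball. On a $k$-plane $W$ we use the Lebesgue measure $\lambda_W$ for which unit balls of $W$ have measure $1$. We write $\HH^k$ for Hausdorff measure, and $\Theta_*(\mu,x)$, $\Theta^*(\mu,x)$ for the lower and upper limits of $r^{-k}\mu(\B_r(x))$ as $r\to0$. For $q=\infty$ we read $p/q=0$ and $q/(q+p)=1$.

\subsection*{Statement of the main results}

\begin{tw}[discrete Reifenberg]\label{th:main}
Let $X$ be $(p,K)$-smooth and $p\le q\le\infty$. Let $\mu$ be associated with a collection of disjoint balls of radii at most $4$, and assume that
\[
\int_{\B_1}J_{p,q}(y,4)\dd\mu(y)\le J .
\]
Then $M=\mu(\B_1)$ satisfies
\begin{equation}\label{eq:main}
M\le C(k,K)\cdot\max\big(1,J^{\frac q{q+p}}\big).
\end{equation}
If $\dim X=n<\infty$, then moreover
\begin{equation}\label{eq:finite}
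M\int_1^M\theta^{\frac pq-1}\dd\theta\le C(n,K)\,(1+J).
\end{equation}
\end{tw}

Take $X=\R^n$ and $p=2$, and cover $\B_1$ by balls of radius $1/2$. This gives the theorem of \cite{Mi} with \eqref{eq:carleson} assumed for $\B_2$ alone and with a constant independent of $q$. At the new endpoint $q=\infty$ we get $M\log M\le C(n)(1+J)$. The estimate \eqref{eq:finite} is sharp uniformly in $q$, and the exponent in \eqref{eq:main} cannot be lowered (Example \ref{ex:even}). For $q=2$, the bound \eqref{eq:main} follows from \cite{ENV2} in the three cases listed above.

Theorem \ref{th:main} survives a change to an equivalent norm, with a different constant. Up to this, its hypotheses are necessary, even for the weakest form of the conclusion.

\begin{tw}[converse]\label{th:converse}
Suppose that $q<p$, or that $X$ has no equivalent $p$-smooth norm. Then for all $M,J>0$ there is a finite collection of disjoint balls in $\B_1$ whose associated measure satisfies \eqref{eq:carleson} on every ball, and yet $\mu(\B_1)\ge M$.
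\end{tw}

In particular, the square function in $\R^n$ bounds the measure exactly when $q\ge2$. For rectifiability, the failure below $q=2$ is due to Tolsa \cite{To}.

In Section \ref{ch:ext} we pass to general measures. The measure bounds, the packing estimate and the rectifiability criterion of \cite{ENV2} are obtained there for all $k$ in every $p$-smooth space.

\subsection*{Outline of the proof of Theorem \ref{th:main}}

We construct no approximating surfaces. Instead we test $\mu$ against \emph{bumps}, which are functions concentrated near a $k$-dimensional disc; the integral of a bump over its disc is its \emph{weight}. There are three steps:
\begin{itemize}
\item For a suitable projection, tilting a plane by $\theta$ increases volume by at most $C\theta^p$, although lengths may change by $\theta$ (Lemma \ref{lem:proj}).
\item Given any plane $W$, a bump is dominated by a sum of smaller bumps along $W$, with no increase of the total weight, up to an error $Cd(\cdot,W)^p$ (Lemma \ref{lem:split}).
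\item The errors add up to $J_{p,q}$ in an induction on the radius (Claim \ref{cl:ind}).
\end{itemize}

\section{Examples}

Write $X=\R^k\oplus Y$ and fix a unit vector $e\in Y$. In this section we use the equivalent norm $\max(|v|_\infty,\|y\|)$, and $C$ depends on $k$ and $p$. All examples lie in a fixed ball. A dilation and a reduction of the radii by fixed factors turn them into disjoint collections in the unit ball of the original norm, and the estimates change only by constants.

\begin{ex}[evenly spaced sheets]\label{ex:even}
For $m\ge2$ take the balls of radius $1/(2m)$ centered at $(v,ae)$, where $(v,a)\in m^{-1}\Z^{k+1}\cap[0,1)^{k+1}$. The total mass is comparable to $m$. We have $\beta_q(x_j,r)=0$ for $r\le1/m$ and $\beta_q(x_j,r)\le C(mr)^{1/q}$ otherwise, so
\[
\int J_{p,q}(y,4)\dd\mu\le Cm\int_1^m\theta^{\frac pq-1}\dd\theta .
\]
This matches \eqref{eq:finite}, and also \eqref{eq:main} when $q<\infty$. If $q=\infty$ and $\dim X=\infty$, then \eqref{eq:main} is matched by $m$ balls of radius $1/4$ with $1/2$-separated centers in $\B_1$.
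\end{ex}

To prove Theorem \ref{th:converse} it is enough to find, for all $M\ge1$ and $\eps>0$, a finite collection of total mass at least $M/C$ and a number $r_0>0$ such that
\begin{equation}\label{eq:goal}
J_{p,q}(x_j,r_0)=0,\qquad J_{p,q}(x_j,\infty)\le\eps,\qquad \mu(\B_r(x))\le CMr^k\ \text{ for }r\ge r_0 .
\end{equation}
Indeed, \eqref{eq:carleson} then holds on all balls with $J=CM\eps$.

\begin{ex}[sparse sheets]
Let $q<p$, $m\ge M$ and $r_0=2^{-m}$. Take the balls of radius $(M/m)^{1/k}r_0/2$ centered at $(v,2^{-i}e)$, where $v\in r_0\Z^k\cap[0,1)^k$ and $1\le i\le m$. Each sheet has mass comparable to $M/m$. At a center of height $a$, the number $\beta_q$ vanishes for $r\le\max(a/2,r_0)$. A larger ball meets only the sheets with $2^{-i}\le3r$, and comparison with $\R^k\times\{0\}$ gives $\beta_q\le C(M/m)^{1/q}\min(1,1/r)$. Hence $J_{p,q}(x_j,\infty)\le Cm(M/m)^{p/q}$, and \eqref{eq:goal} holds for large $m$.
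\end{ex}

The other case rests on a variant of Pisier's renorming theorem \cite{Pi}, proved by his method. We consider finite dyadic martingales $0=g_0,g_1,\dots,g_n$ on $[0,1)$ and write $d_i=g_i-g_{i-1}$ and $S=\sum_i\|d_i\|^p$.

\begin{lem}\label{lem:mart}
If $X$ has no equivalent $p$-smooth norm, then for all $M,\eps>0$ there is a $Y$-valued martingale with $\E S\le\eps$ and $\mathbb P(\|g_n\|\ge M)\ge1/2$.
\end{lem}

\begin{proof}
For $p>2$ take a long random walk with steps $\pm10Mn^{-1/2}e$. Let $p\le2$ and suppose that the statement fails for some $M,\eps$. Then $\mathbb P(\|g_n\|\ge M)\le\frac12+\E S/\eps$ for all $Y$-valued martingales. Cut a martingale into blocks, ending a block as soon as its sum has norm at least $M$, and let $N$ be the number of completed blocks. The last inequality, applied conditionally to each block, gives $\E N\le\frac12\E(N+1)+\E S/\eps$. Since $\|g_n\|\le(M+1)(N+1)+S$, we obtain
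\[
\E\|g_n\|\le A(1+\E S)
\]
for some $A$. As $p\le2$, such a bound holds in $\R^k$ too, so we may assume it for all $X$-valued martingales.

Put $U(x)=\sup_g(\E\|x+g_n\|-A\,\E S)$. This function is even, convex and $1$-Lipschitz, and $\|x\|\le U(x)\le\|x\|+A$. Joining two martingales by a first step $\pm y$ gives
\[
U(x+y)+U(x-y)\le2U(x)+2A\|y\|^p .
\]
Let $|\cdot|$ be the equivalent norm with unit ball $\{U\le2A\}$. By convexity, $U(z)\ge A+A|z|$ for $|z|\ge1$. Let $|x|=1$ and let $\ell$ be a subgradient of $U$ at $x$, so that $\|\ell\|\le1$ and $\ell(x)\ge A$. For $y\in\ker\ell$ we have $U(x-y)\ge2A$, hence $|x+y|\le1+2\|y\|^p$. Writing a general small $y$ as $sx+y'$ with $y'\in\ker\ell$, we get $|x\pm y|\le1\pm s+O(\|y\|^p)$. Thus $|\cdot|$ is $p$-smooth, a contradiction.
\end{proof}

\begin{ex}[martingale snowflake]
Suppose that $X$ has no equivalent $p$-smooth norm, so $p>1$, and take $g$ from Lemma \ref{lem:mart}. Let $u_i(s)=\int_0^sd_i$ and $u=\sum_iu_i$, extended by zero outside $[0,1]$. For a dyadic interval $I\subseteq[0,1)$ put
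\[
\Omega(u,I)=|I|^{-1}\inf_{a\text{ affine}}\ \sup_{3I}\|u-a\| .
\]
Let $|I|=2^{-m}$. We have $\|u_i\|\le2^{-i}\|d_i\|$ pointwise, so for $i\ge m$ we get $\Omega(u_i,I)^p\le2^{(m-i)p}2^i\int_{3I}\|d_i\|^p$. For $i<m$ we have $\Omega(u_i,I)\le2\sup_{3I}\|d_i\|$, and $\Omega(u_i,I)=0$ unless the interior of $3I$ meets $2^{-i}\Z$. In both cases
\[
\sum_{|I|=2^{-m}}|I|\,\Omega(u_i,I)^p\le C\,2^{-\min(1,p-1)|i-m|}\,\E\|d_i\|^p .
\]
The inequalities of Minkowski and Young give $\sum_I|I|\,\Omega(u,I)^p\le C\eps$. Likewise $\sup\|u\|^p\le C\eps$.

Let $r_0=2^{-n-1}$ and let $h$ be much smaller than $r_0$. Take the balls of radius $h/2$ centered at $(v,u(v_1))$, where $v\in[0,1)^k\cap(\frac hM\Z\times h\Z^{k-1})$ and $v_1$ lies in the middle half of a dyadic interval of length $2^{-n}$ on which $\|g_n\|\ge M$. Since $u'=g_n$, the balls are disjoint. Their total mass is comparable to $M$, and the first and third conditions of \eqref{eq:goal} hold.

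If $|I|\ge r_0$, the mass above $I$ is at most $CM|I|$, and at a center above $I$ we have $\beta_q\le CM^{1/q}\Omega(u,I)$ for $|I|/2<r\le|I|$. For $r\ge1$ we have $\beta_q\le CM^{1/q}\sup\|u\|/r$. Therefore $\int J_{p,q}(y,\infty)\dd\mu\le CM^{1+p}\eps$. Now discard the balls at whose centers $J_{p,q}(\cdot,\infty)$ exceeds twice its mean. At least half of the mass remains, and \eqref{eq:goal} holds with $CM^p\eps$ in place of $\eps$. This completes the proof of Theorem \ref{th:converse}.
\end{ex}

\section{Technical constructions}

From now on $X$ is $(p,K)$-smooth and $p\le q\le\infty$. Unless stated otherwise, positive constants $C,c$ depend only on $k$ and $K$.

\subsection*{Properties of $\beta$ numbers}

The numbers $\beta_q$ are monotone in $\mu$ and invariant under the rescaling $\mu\mapsto r^{-k}\mu(x+r\,\cdot)$. Moreover,
\begin{equation}\label{eq:mono}
\beta_q(x,r)\le(s/r)^{1+k/q}\beta_q(y,s)\qquad\text{if }\B_r(x)\subseteq\B_s(y).
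\end{equation}
By Fatou's lemma this makes $J_{p,q}(\cdot,r)$ lower semicontinuous. If $\mu$ is carried by $\B_1$, it also gives $J_{p,q}(y,\infty)\le CJ_{p,q}(y,4)$ for $y\in\B_1$, which justifies the remark on equivalent norms in the introduction.

\subsection*{Projections adapted to the volume}

The measure $\lambda_V$ is Busemann's volume \cite{Bu}, up to normalization. We project along the directions in which it is stationary.

\begin{lem}\label{lem:proj}
To each $k$-dimensional subspace $V$ one can assign a projection $P_V$ of $X$ onto $V$, with $\|P_V\|\le k$, so that the following holds. If $L\colon V\to\ker P_V$ is linear, $\|L\|\le1/2$ and $W=(\id+L)V$, then
\begin{enumerate}[(a)]
\item the Jacobian of $\id+L\colon(V,\lambda_V)\to(W,\lambda_W)$ is at most $(1+2K\|L\|^p)^k$;
\item $\|P_W-P_V\|\le C\|L\|^{p-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p=1$ any projections of norm at most $k$ will do, for instance those given by Auerbach bases. Let $p>1$ and let $v^*$ be the norming functional of $v\ne0$. For a unit vector $v$, smoothness and $\|v-y\|\ge1-v^*(y)$ give
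\begin{equation}\label{eq:taylor}
\|v+y\|\le1+v^*(y)+2K\|y\|^p .
\end{equation}
If $v,w$ are unit vectors and $\|y\|=\|v-w\|$, then \eqref{eq:taylor} and $v^*(w-v)\le0$ give $w^*(y)\le\|w+y\|-1\le v^*(y)+8K\|y\|^p$. Hence
\begin{equation}\label{eq:holder}
\|w^*-v^*\|\le8K\|w-v\|^{p-1}.
\end{equation}

Let $\sigma_V$ be the image of $\lambda_V\llcorner\B_1$ under $v\mapsto v/\|v\|$, and define
\[
P_Vy=k\int v^*(y)\,v\dd\sigma_V(v)=(k+1)\int_{V\cap\B_1}v^*(y)\,v\dd\lambda_V(v).
\]
Clearly $\|P_V\|\le k$. For $y\in V$, integration by parts shows that
\[
P_Vy=-(k+1)\int_Vv\;\partial_y(1-\|v\|)_+\dd\lambda_V=(k+1)\,y\int_V(1-\|v\|)_+\dd\lambda_V=y .
\]

Next, $k\int v^*(Lv)\dd\sigma_V=\operatorname{tr}(P_VL)=0$. So by polar coordinates, Jensen's inequality and \eqref{eq:taylor},
\[
\lambda_V\{v:\|v+Lv\|<1\}=\int\|v+Lv\|^{-k}\dd\sigma_V\ge(1+2K\|L\|^p)^{-k},
\]
which is (a). Finally, $\sigma_W$ is the image under $v\mapsto(v+Lv)/\|v+Lv\|$ of the probability measure proportional to $\|v+Lv\|^{-k}\sigma_V$. This map moves points by at most $C\|L\|$, and the density differs from $1$ by at most $C\|L\|$. Thus (b) follows from \eqref{eq:holder}.
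\end{proof}

Put $Q_V=\id-P_V$. For an affine plane $W$, the maps $P_W,Q_W$ are those of its direction, and $\pi_Wy=w+P_W(y-w)$ for any $w\in W$. Note that
\[
\|y-\pi_Wy\|\le(k+1)\,d(y,W).
\]

\subsection*{Bumps}

We begin with a standard Whitney decomposition.

\begin{lem}\label{lem:whitney}
There is $N=N(k)\ge1$ with the following property. Let $H\ge0$ be a compactly supported function on a $k$-plane $W$, let $\Lambda>0$ and $\lip H\le\Lambda/20$. Then $H^2=\sum_jh_j^2$, where $h_j\ge0$ vanishes outside a ball $\B_{r_j}(v_j)$ of $W$, and
\begin{enumerate}[(a)]
\item $r_j=H(v_j)/\Lambda$, and $H/2\le\Lambda r_j\le2H$ on $\B_{r_j}(v_j)$;
\item each point lies in at most $N$ of these balls;
\item $r_j\lip h_j\le N\big(r_j^{-k}\int h_j^2\dd\lambda_W\big)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a maximal family of points $v_j\in\{H>0\}$ for which the balls $\B_{r_j/5}(v_j)$ are disjoint. Since $H/\Lambda$ is $\frac1{20}$-Lipschitz, (a) holds and the balls $\B_{r_j/2}(v_j)$ cover $\{H>0\}$. By volume comparison each $\B_{r_j}(v_j)$ meets at most $C(k)$ of the others, all of comparable radius. This gives (b). Put $\phi_j(v)=(1-\|v-v_j\|/r_j)_+$ and $h_j=H\phi_j(\sum_i\phi_i^2)^{-1/2}$. On $\{H>0\}$ the sum lies between $1/4$ and $C(k)$. Hence $\lip h_j\le C(k)\Lambda$, and $h_j\ge\Lambda r_j/C(k)$ on $\B_{r_j/2}(v_j)$, which gives (c).
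\end{proof}

Fix this $N$ and put
\[
c_0=\tfrac14(18N)^{-k-2},\quad C_0=(1+2K)^k,\quad\theta_0=\frac{c_0}{2(C_0+1)},\quad\eps_0=\frac{\theta_0}{4\cdot5^kN^2},
\]
\[
\chi(t)=\big(1-(t/\eps_0)^p\big)_+^2,\qquad R=4k+6 .
\]

\begin{df}
A \emph{bump} with center $x$, radius $r$ and direction $V$ is a function
\[
f(y)=h\big(P_V(y-x)\big)^2\,\chi\big(\|Q_V(y-x)\|/r\big),
\]
where $h\colon V\to[0,\infty)$ is Lipschitz, vanishes outside $\B_r$, and satisfies
\[
|f|:=\int h^2\dd\lambda_V>0,\qquad r\lip h\le N\bar f^{1/2},\quad\text{where }\bar f:=r^{-k}|f| .
\]
We call $|f|$ the \emph{weight} of $f$.
\end{df}

Note that $f\le N^2\bar f$ and that $f$ vanishes outside $\B_{2r}(x)$. The class of bumps is invariant under translations, dilations and multiplication by positive constants.

\subsection*{Comparison of a bump with a plane}

The next lemma is the core of the proof. No closeness of $W$ to the direction of $f$ is assumed. A tilt increases the volume, but the thin cutoff $\chi$ removes more than is gained.

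\begin{lem}\label{lem:major}
Let $f$ be a bump with center $0$, radius $1$ and weight $1$, and let $W$ be any $k$-plane. There is $H\colon W\to[0,\infty)$, vanishing outside $\B_{R-3}$, with $\sup H+\lip H\le C$ and
\[
\int H^2\dd\lambda_W\le1,\qquad f(y)\le H(\pi_Wy)^2+C\,d(y,W)^p\quad\text{for all }y\in X .
\]
\end{lem}

\begin{proof}
Let $V$ be the direction of $f$. Write $P=P_V$, $Q=Q_V$, $z=\pi_Wy$ and $d=d(y,W)$. The function $\sqrt f$ is bounded by $N$ and $C$-Lipschitz. If $f=0$ on $W$, then $f\le C\min(1,d^2)\le Cd^p$ and we take $H=0$. Otherwise fix $w_0\in W$ with $f(w_0)>0$, so that $\|Pw_0\|<1$ and $\|Qw_0\|<\eps_0$. We shall find $\eta\in[0,1]$ such that
\begin{gather}
\int_Wf\dd\lambda_W\le1-\eta^p,\label{eq:slack}\\
f(y)\le f(z)+C\eta^{p-1}d\qquad\text{for }y\in\B_2 .\label{eq:normal}
\end{gather}
This is enough. Indeed, let $\zeta(w)=\min(1,(R-3-\|w\|)_+)$. Since $W$ meets $\B_2$, we have $\int_W\zeta^2\le R^k$, and $\zeta(z)=1$ for $y\in\B_2$. As $C\eta^{p-1}d\le R^{-k}\eta^p+C'd^p$, the function $H=(f+R^{-k}\eta^p\zeta^2)^{1/2}$ has the required properties.

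\emph{Case 1: some unit vector $e$ parallel to $W$ has $\|Qe\|\ge\theta_0$.} On $Z=W\cap\{f>0\}$ we have $\|Qw\|<\eps_0$. So the translates of $Z$ by $2i\eps_0e/\theta_0$, for integers $0\le i\le\theta_0/(2\eps_0)$, are disjoint. They lie in $W\cap\B_5(w_0)$, hence
\[
\int_Wf\le N^2\,5^k\cdot2\eps_0/\theta_0=1/2 .
\]
Take $\eta=1/2$. Then \eqref{eq:slack} holds, and \eqref{eq:normal} holds because $f$ is Lipschitz.

\emph{Case 2: there is no such vector.} Then $W=\{v+a(v):v\in V\}$, where $a\colon V\to\ker P$ is affine and its linear part $L$ has $\|L\|\le2\theta_0$. Put
\[
\eta=\max(\|L\|,\|a(Pw_0)\|)\le2\theta_0 .
\]
Let $y\in\B_2$. Since $P_W(y-z)=0$, Lemma \ref{lem:proj}(b) gives
\[
\|Py-Pz\|=\|(P-P_W)(y-z)\|\le C\eta^{p-1}d .
\]
Also $\|Qz\|=\|a(Pz)\|\le C\eta$, so by the convexity of $t^p$,
\[
\|Qz\|^p-\|Qy\|^p\le p\|Qz\|^{p-1}\|Q(y-z)\|\le C\eta^{p-1}d .
\]
As $h^2$ is bounded and Lipschitz, and $\chi(t)$ is a nonincreasing Lipschitz function of $t^p$, we obtain \eqref{eq:normal}.

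To prove \eqref{eq:slack}, choose $v_0\in V\cap\B_1$ with $h(v_0)\ge1$. Then $h\ge1/2$ on $\B_{1/(2N)}(v_0)$. Let $m$ be the maximum of $\|a\|$ on the closure of $\B_{1/(4N)}(v_0)$. We have $\|L\|\le4Nm$ and $\|a(Pw_0)\|\le m+2\|L\|$, so $m\ge\eta/(9N)$. Since $a$ is $\eta$-Lipschitz, there is a ball of radius $1/(18N)$ on which $h\ge1/2$ and $\|a\|\ge\eta/(18N)$. Using $1-\chi(t)\ge\min(1,t^p/\eps_0)$ and the choice of $\theta_0,\eps_0$, we get
\[
\int_Vh^2\chi(\|a\|)\dd\lambda_V\le1-c_0\min(1,\eta^p/\eps_0)\le1-(C_0+1)\eta^p .
\]
By Lemma \ref{lem:proj}(a), the Jacobian of $\id+a$ is at most $1+C_0\eta^p$. The product of these two bounds is at most $1-\eta^p$.
\end{proof}

\subsection*{Splitting into smaller bumps}

Fix $\Lambda=\Lambda(k,K)$ so large that $\lip H\le\Lambda/20$ and $H\le\Lambda/R$, both for the functions $H$ of Lemma \ref{lem:major} and for $H=\zeta$. Put
\[
\delta=1/(32N),\qquad T=(68\Lambda^2/\delta)^{1/2}.
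\]
The Whitney pieces can be arbitrarily small, while an atom of $\mu$ must not be tested far below the radius of its ball. We therefore modify a bump $f$ of radius $r$ according to a length $s\ge0$. With $\tau=s/r$, set
\[
f^s=\big((1+\tau^2)f-\delta\tau^2\bar f\big)_+\quad\text{if }\tau\le T,\qquad f^s=0\quad\text{if }\tau>T .
\]
Then $0\le f^s\le C\bar f$, and $f^s$ vanishes wherever $f$ does.

\begin{lem}[splitting]\label{lem:split}
Let $x\in X$, $r>0$ and let $W$ be a $k$-plane. In each of the following statements, $\{f_j\}$ is a countable family of bumps with centers in $\B_{(R-3)r}(x)$ and radii at most $r/R$, and the inequality holds for all $0\le s\le4r$.
\begin{enumerate}[(a)]
\item For each bump $f$ with center $x$ and radius $r$ there is a family with $\sum_j|f_j|\le|f|$ and
\[
f^s(y)\le\sum_jf_j^s(y)+C\bar f\,\big(d(y,W)/r\big)^p\qquad\text{for }y\in X .
\]
\item There is a family with $\sum_j|f_j|\le R^kr^k$ and
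\[
1\le\sum_jf_j^s(y)+C\big(d(y,W)/r\big)^p\qquad\text{for }y\in\B_r(x).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $x=0$, $r=1$ and $|f|=1$. In (a) take $H$ from Lemma \ref{lem:major}. In (b) take $H=\zeta|_W$ if $W$ meets $\B_2$; otherwise the empty family works. Apply Lemma \ref{lem:whitney}, and with $z=\pi_Wy$ put
\[
f_j(y)=h_j(z)^2\,\chi(\|y-z\|/r_j).
\]
These are bumps with the stated centers and radii, and $\sum_j|f_j|=\int_WH^2$. Both parts follow once we show that
\begin{equation}\label{eq:split}
(1+s^2)H(z)^2-\delta s^2\le\sum_jf_j^s(y)+C\,d(y,W)^p\qquad\text{for }0\le s\le4 .
\end{equation}

We may assume that $\ell=H(z)/\Lambda>0$. If $s>T\ell/2$, the left-hand side is at most $17\Lambda^2\ell^2-\delta s^2\le0$. So let $s\le T\ell/2$, and consider only the at most $N$ indices with $z\in\B_{r_j}(v_j)$. For them $\ell/2\le r_j\le2\ell$, so $\tau_j=s/r_j\le T$. Both $h_j(z)^2$ and $\bar f_j$ are at most $4\Lambda^2r_j^2$. Since $\chi(t)\ge1-Ct^p$ and $r_j^{2-p}\le1$, we have $f_j(y)\ge h_j(z)^2-Cd(y,W)^p$. Consequently
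\begin{align*}
\sum_jf_j^s(y)+Cd(y,W)^p&\ge H(z)^2+\sum_j\tau_j^2\big(h_j(z)^2-\delta\bar f_j\big)\\
&\ge H(z)^2+s^2\Lambda^2\big(\tfrac14-4N\delta\big)=H(z)^2+\tfrac18s^2\Lambda^2 .
\end{align*}
As $H\le\Lambda/R\le\Lambda/3$, this proves \eqref{eq:split}.
\end{proof}

\section{Proof of the main theorem}

We prove a weak-type estimate for general measures, in the spirit of \cite{ENV1}.

\begin{stw}\label{prop:weak}
Let $E\subseteq\B_1$ be a Borel set, let $y\mapsto r_y\in(0,1]$ be a Borel function on $E$, and let $b>0$, $t\ge0$. Assume that for all $y\in E$
\[
\mu(E\cap\B_{r_y}(y))\le br_y^k,\qquad\int_{r_y}^4\beta_q^p(y,s)\frac{\dd s}s\le t .
\]
Then
\begin{equation}\label{eq:weak}
\mu(E)\le Cb\qquad\text{or}\qquad\mu(E)^{p/q}\le Ct .
\end{equation}
If $\dim X=n<\infty$, then also $\int_{C'b}^{\mu(E)/C'}\theta^{p/q-1}\dd\theta\le C't$ with $C'=C'(n,K)$.
\end{stw}

\subsection*{Induction on the radius}

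The hypotheses pass to subsets of $E$, and countably many of the balls $\B_{r_y}(y)$ cover $E$. By exhaustion we may assume that $\mu(E)<\infty$ and $\inf r_y>0$. Put
\[
E(x,r)=\{y\in E\cap\B_r(x):r_y\le2r\},\qquad D(x,r)=r^{-k}\mu(E(x,r)).
\]
The supremum $D$ of $D(x,r)$ over $x\in X$ and $r\le1$ is finite, and $\mu(E)\le D$. By H\"older's inequality,
\begin{equation}\label{eq:hoelder}
\inf_Wr^{-k-p}\int_{E(x,r)}d(y,W)^p\dd\mu\le D(x,r)^{1-p/q}\beta_q^p(x,r).
\end{equation}
For a ball $\B$ and $\varrho\le4$ let
\[
S(\B,\varrho)=\sup\Big\{\int_{r_y}^\varrho\beta_q^p(y,s)\frac{\dd s}s:y\in E\cap\B,\ r_y\le\varrho\Big\}\le t,
\]
with $\sup\emptyset=0$. For a bump $f$ with center $x$ and radius $r\le1/R$ put
\[
I(f)=\int_Ef^{r_y}(y)\dd\mu(y),\qquad S(f)=S(\B_{Rr}(x),4Rr).
\]

\begin{cl}\label{cl:ind}
Every bump of radius at most $1/R$ satisfies $I(f)\le|f|\,\Phi(S(f))$, where
\[
\Phi(s)=C_1b+C_2D^{1-p/q}s
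\]
and $C_1,C_2$ depend on $k,K$. If $\dim X=n$, the same is true for the solution of $\Phi'=C_3\Phi^{1-p/q}$, $\Phi(0)=C_1b$, where $C_3=C_3(n,K)$.
\end{cl}

\begin{proof}
If the radius is less than $\inf r_y/T$, then $I(f)=0$. So consider a bump $f$ with center $x$ and radius $r$, and assume the claim for radii at most $r/R$.

If some $y\in E\cap\B_{2r}(x)$ has $4r<r_y\le Tr$, then $\B_{2r}(x)\subseteq\B_{r_y}(y)$. Hence $I(f)\le C\bar f\,b(Tr)^k\le C_1b|f|$, and we are done.

Otherwise the integrand of $I(f)$ vanishes outside $E(x,2r)$, which we may assume to be nonempty. Let $S'=S(\B_{Rr}(x),4r)$. For $y\in\B_{Rr}(x)$ and $2Rr\le s\le4Rr$, \eqref{eq:mono} gives $\beta_q(x,2r)\le C\beta_q(y,s)$. Therefore
\[
S'+c\,\beta_q^p(x,2r)\le S(f).
\]
Any bump $f'$ with center in $\B_{(R-1)r}(x)$ and radius at most $r/R$ has $S(f')\le S'$, and so $I(f')\le|f'|\,\Phi(S')$. Apply Lemma \ref{lem:split}(a) with $s=r_y$, integrate over $E(x,2r)$, and take the infimum over $W$ using \eqref{eq:hoelder}. We obtain
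\begin{equation}\label{eq:step}
I(f)\le|f|\Big(\Phi(S')+C_2D(x,2r)^{1-p/q}\big(S(f)-S'\big)\Big).
\end{equation}
For the first choice of $\Phi$ this closes the induction.

If $\dim X=n$, cover $\B_{2r}(x)$ by $C(n,K)$ balls $\B_{cr}(x')$ with $x'\in\B_{2r}(x)$. Apply Lemma \ref{lem:split}(b) to $\B_r(x')$ and a plane through $x'$. For small $c$ the error term is at most $1/2$ on $\B_{cr}(x')$, so integration gives
\begin{equation}\label{eq:local}
D(x,2r)\le C(n,K)\,\Phi(S').
\end{equation}
For large $C_3$ the bracket in \eqref{eq:step} is then at most $\Phi(S')+\Phi'(S')(S(f)-S')$. This is at most $\Phi(S(f))$, because $\Phi$ is convex.
\end{proof}

\subsection*{Derivation of the bound}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Let $r\le1$ and $y\in E(x,r)$. Integrating \eqref{eq:mono} over $2r\le s\le4r$ gives $\beta_q^p(x,r)\le Ct$. By Lemma \ref{lem:split}(b), Claim \ref{cl:ind} and \eqref{eq:hoelder},
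\[
D(x,r)\le R^k\Phi(t)+CD^{1-p/q}t\le Cb+CD^{1-p/q}t .
\]
Taking the supremum, we see that $D\le2Cb$ or $D^{p/q}\le2Ct$. This proves \eqref{eq:weak}. In finite dimension, the covering argument for \eqref{eq:local}, applied to $\B_1$ with $r=1$, gives $\mu(E)\le C(n,K)\Phi(t)$ for the second $\Phi$. It remains to note that $\int_{\Phi(0)}^{\Phi(t)}\theta^{p/q-1}\dd\theta=C_3t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By monotonicity we may assume that the collection is finite, and also that $M>0$. Let $t=2J/M$, and let $E$ be the set of centers $x_j\in\B_1$ with $J_{p,q}(x_j,4)\le t$. By Markov's inequality, $\mu(E)\ge M/2$. Proposition \ref{prop:weak} applies with $r_{x_j}=r_j/4$ and $b=4^k\omega_k$. It gives $M\le C$ or $M^{1+p/q}\le CJ$, which is \eqref{eq:main}.

In finite dimension it gives $\int_A^{M/A}\theta^{p/q-1}\dd\theta\le AJ/M$ for some $A=A(n,K)\ge1$. If $M\ge A^4$, the substitution $\theta\mapsto\theta/A$ shows that this integral is at least $\frac1{2A}\int_1^M\theta^{p/q-1}\dd\theta$. If $M<A^4$, the left-hand side of \eqref{eq:finite} is at most $A^8$.
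\end{proof}

\section{Extensions of the theorem}\label{ch:ext}

\subsection*{Generalization to non-discrete measures}

For $q=2$, the next two theorems remove the restriction $k=1$ from \cite[Cor.~2.3, Th.~2.1]{ENV2}, up to the choice of the top scale.

\begin{tw}\label{th:density}
Let $E\subseteq\B_1$ be a Borel set on which $\Theta_*(\mu,\cdot)<b$ and $J_{p,q}(\cdot,4)\le t$. Then \eqref{eq:weak} holds.
\end{tw}

\begin{proof}
Enumerate the rationals in $(0,1]$, let $r_y$ be the first one with $\mu(\B_r(y))\le br^k$, and apply Proposition \ref{prop:weak}.
\end{proof}

By Markov's inequality as before, \eqref{eq:main} therefore holds for $\mu=\HH^k\llcorner S$ whenever $\HH^k(S)<\infty$.

\begin{tw}\label{th:packing}
Let $q<\infty$ and $M>0$. Let $\mu$ be a finite measure carried by a Borel set $S\subseteq\B_1$, and let $y\mapsto r_y\in(0,1]$ be a Borel function with
\[
\int_{r_y}^\infty\beta_q^p(y,s)\frac{\dd s}s\le M^{p/q}\qquad\text{for }y\in S .
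\]
Then there is a countable $S'\subseteq S$ such that, with $C=C(k,K,q)$,
\[
\sum_{y\in S'}r_y^k\le C,\qquad\mu\Big(X\setminus\bigcup_{y\in S'}\B_{r_y}(y)\Big)\le CM .
\]
\end{tw}

\begin{proof}
For $z\in\B_{r_y/10}(y)$ and $s\ge r_y/10$ we have $\B_s(z)\subseteq\B_{10s}(y)$. So by \eqref{eq:mono},
\begin{equation}\label{eq:near}
\int_{r_y/10}^\infty\beta_q^p(z,s)\frac{\dd s}s\le CM^{p/q}.
\end{equation}
By Proposition \ref{prop:weak}, the points $y\in S$ with $\mu(\B_{r_y/10}(y))\le Mr_y^k$ form a set of measure at most $CM$. From the remaining points choose $S'$ so that the balls $\B_{r_y/5}(y)$ are disjoint and the balls $\B_{r_y}(y)$ cover all the remaining points. On each $\B_{r_y/10}(y)$, $y\in S'$, scale $\mu$ down to total mass $Mr_y^k$, and let $\nu\le\mu$ be the sum of these measures. At $z\in\B_{r_y/10}(y)$ we have $\nu(\B_{r_y/10}(z))\le Mr_y^k$, and \eqref{eq:near} holds for $\nu$. Proposition \ref{prop:weak} gives $M\sum_{S'}r_y^k=\nu(\B_1)\le CM$.
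\end{proof}

\subsection*{Rectifiability}

Our proof gives no parametrization, but the measure bound itself forces the tangents to be flat. We use the following special case of a theorem of Bate \cite[Th.~1.1]{Ba}. Let $F$ be a Borel subset of a complete metric space with $\HH^k(F)<\infty$. Suppose that at almost every $y\in F$ the lower density of $F$ is positive, and the closed $r$-ball of $F$ about $y$ is within Gromov--Hausdorff distance $o(r)$ of the $r$-ball of a $k$-dimensional normed space, which may depend on $r$. Then $F$ is $k$-rectifiable.

\begin{tw}
Let $\mu$ be a finite measure such that
\[
J_{p,q}(y,1)<\infty,\qquad\Theta_*(\mu,y)<\infty,\qquad\Theta^*(\mu,y)>0\qquad\text{for $\mu$-a.e. }y .
\]
Then $\mu\ll\HH^k$, and $\mu$ is carried by countably many Lipschitz images of subsets of $\R^k$.
\end{tw}

\begin{proof}
\emph{Step 1: densities.} By Egorov's theorem it suffices to treat a Borel set $S$ on which $J_{p,q}(\cdot,r)\to0$ uniformly as $r\to0$, and $\Theta_*<b$, $\Theta^*>1/b$. Theorem \ref{th:density}, rescaled, gives $\mu(S\cap\B_r(x))\le Cbr^k$ for all small balls. Together with the standard density theorems \cite[2.10.19]{Fe}, this shows that $\mu$ and $\HH^k$ are comparable on $S$. So we may assume that $\mu=\HH^k\llcorner S$ and, by H\"older's inequality, that $q=p$. Constants may now depend on $S$.

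The same argument for $Z=\{y\in S:\Theta_*(\mu,y)<c\}$ gives $\mu(Z)\le Cc\,\HH^k(Z)$, so $Z$ is null for small $c$. It is thus enough to prove rectifiability of a compact set $F\subseteq S$ such that $cr^k\le\mu(\B_r(y))\le Cr^k$ for all $y\in F$ and all $r$ below a fixed threshold.

\emph{Step 2: there are no gaps.} Fix an integer $A\ge1$. For $y\in F$, call $(y,r)$ a \emph{gap} if there are $y',y''\in F\cap\B_r(y)$ and $|a|\le A$ with
\[
d\big(ay'+(1-a)y'',F\big)>r/A .
\]
Let $F_A$ be the Borel set of points having gaps with arbitrarily small $r$. We show that $\mu(F_A)=0$ by filling the gaps with atoms.

Given a small gap, replace $y',y''$ by the centers of mass of $\mu$ on the balls of radius $r/(10A^2)$ about them, and let $z$ be the resulting combination. Then $d(z,F)\ge r/(2A)$ and $\|z-y\|\le4Ar$. By Jensen's inequality, for every plane $W$,
\begin{equation}\label{eq:atom}
r^kd(z,W)^p\le C_A\int_{\B_{2r}(y)}d(\cdot,W)^p\dd\mu .
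\end{equation}

Suppose that $\mu(F_A)>0$ and fix a large integer $G$. There are arbitrarily small balls $\B_\varrho(x)$ with $\mu(F_A\cap\B_\varrho(x))\ge c\varrho^k$. By the $5r$-covering lemma we can choose finitely many gaps $(y_j,r_j)$, with $y_j\in\B_\varrho(x)$ and $r_j$ as small as we like, such that the balls $\B_{5Ar_j}(y_j)$ are disjoint and $\sum r_j^k\ge c_A\varrho^k$. Do this $G$ times, taking each generation much smaller than the previous one. The corresponding points $z_j$ lie in $\B_{2\varrho}(x)$. All the balls $\B_{r_j/(8A)}(z_j)$ are disjoint, since each of them stays at distance at least $r_j/(4A)$ from $F$.

Let $\nu=\sum_jr_j^k\delta_{z_j}$, summed over all generations, and let $s\ge r_j/(8A)$. If $z_i\in\B_s(z_j)$, then $r_i\le8As$, so $\B_{2r_i}(y_i)\subseteq\B_{C_As}(y_j)$. These balls overlap at most $G$ times. Writing $\beta_{\nu,p}$ for the numbers of $\nu$, we get from \eqref{eq:atom}
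\[
\int_{r_j/(8A)}^{8\varrho}\beta_{\nu,p}^p(z_j,s)\frac{\dd s}s\le C_AG\,J_{p,p}(y_j,C_A\varrho),
\]
which is at most $1$ if $\varrho$ is small enough. Proposition \ref{prop:weak}, rescaled, gives $\nu(X)\le C_A\varrho^k$. But $\nu(X)\ge Gc_A\varrho^k$, a contradiction for large $G$.

\emph{Step 3: tangents.} Almost every $y\in F$ lies in no $F_A$ and satisfies $\mu(\B_r(y)\setminus F)=o(r^k)$. Fix such a point. For $\kappa\in(0,1)$ and small $r$, maximal $\kappa r$-separated subsets of $F\cap\B_r(y)$ have cardinality comparable to $\kappa^{-k}$. Let $r_i\to0$, and let $F_\infty$ be the ultralimit of the sets $(F-y)/r_i$ in an ultrapower of $X$. By the bound on separated sets, it is also their pointed Gromov--Hausdorff limit along a subsequence.

Since there are no small gaps at $y$ for any $A$, the set $F_\infty$ contains the line through any two of its points. It contains $0$, so it is a linear subspace, and the count of separated sets shows that its dimension is $k$. As the sequence $r_i$ was arbitrary, Bate's theorem applies to $F$.
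\end{proof}

\end{document}
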